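\documentclass[10pt,british]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{void}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A Short Proof of the Newton-Puiseux Theorem\\ for Generalised Quasianalytic Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
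We give a short, self-contained proof of a theorem of Servi: if $f$ lies in a generalised quasianalytic class, then near the origin the equation $f(x_1,\ldots,x_m,y)=0$ can be solved for $y$, piecewise, by means of functions of the class, roots and quotients. The proof runs Newton's algorithm on germs which carry extra parameters. This removes the need for any Noetherianity property, and with it the need for formal Weierstrass division and for infinite families of series.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification} 30D60, 32B20, 32S45 (primary), 03C64 (secondary).

\section{Introduction}

Newton's polygon method solves an analytic equation $f(x,y)=0$ in two variables by convergent series in fractional powers of $x$. When $x$ is a tuple of real variables, one has first to cut a neighbourhood of the origin into finitely many pieces. On each piece the solutions are then built from analytic functions, roots and quotients (see \cite{DD88,LR97,Par01}).

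Servi \cite{Ser15} proved that the same holds in every \emph{generalised quasianalytic class}, that is, in every suitably closed collection of functions whose germs are determined by expansions with nonnegative real exponents (see Definition \ref{def:class}). Her theorem covers quasianalytic Denjoy-Carleman classes \cite{RSW03}, classes generated by certain solutions of singular differential equations \cite{RSS07}, convergent generalised power series \cite{DS98}, multisummable series \cite{DS00} and a class containing the Dulac maps of non-resonant hyperbolic singularities \cite{KRS09}. The purpose of this paper is to give a simpler proof. The statement requires some terminology.

\begin{defn}\label{def:cell}
Let $\cA$ be a set of real functions. The $\cA$\emph{-terms} are the functions on $\R^m$ obtained from the polynomials by forming, finitely many times, sums, products and compositions $g(t_1,\ldots,t_k)$, where $g\in\cA$ and the domain of $g$ contains the product of the ranges of the $t_i$.

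A \emph{quadrant} is a product of sets of the form $(0,r)$, $\{0\}$ or $(-r,0)$. An $\cA$\emph{-base} is a connected set cut out of a quadrant by conditions $t_0=0,\ t_1>0,\ldots,t_k>0$ on $\cA$-terms. An $\cA$\emph{-cell} is a set
\[
\{(x,y):\ x\in C,\ y=t(x)\}\qquad\text{or}\qquad\{(x,y):\ x\in C,\ t(x)<y<t'(x)\},
\]
where $C$ is an $\cA$-base and $t,t'$ are $\cA$-terms.
\end{defn}

This follows \cite[Definition 1.1]{Ser15}, without the unbounded cells, which we do not need. We have spelt out two conventions that are implicit there. Sums and products are unrestricted, as they must be for $y/x$ to be a term. Bases may lie in any quadrant, as they must for the cells to cover a neighbourhood of the origin.

We extend the reciprocal and the roots to $\R$ by setting $0^{-1}=0$ and $\sqrt[n]{t}=0$ for $t\leq0$.

\begin{mainthm}[Servi]
Let $\cC$ be a generalised quasianalytic class, and let $\cA$ consist of $\cC$, the reciprocal and all the roots. Let $f(x_1,\ldots,x_m,y)\in\cC$ and $W=(-\eps,\eps)^{m+1}$. For every sufficiently small $\eps>0$, the set $W\cap\operatorname{dom}(f)$ has a finite partition into $\cA$-cells, on each of which $f$ vanishes either everywhere or nowhere.
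\end{mainthm}

The main difficulty is that $f(0,y)$ may vanish identically, while $y$ must not be mixed with the other variables. One therefore has to extract a common factor from the infinitely many coefficients of $f$ with respect to $y$, and these lie in a ring which need not be Noetherian. In \cite[Lemma 4.4]{Ser15} this is done by a separate finiteness theorem for modules generated by infinite families of series. That theorem requires control of the supports of such families, an induction on blow-up heights, and another induction based on formal Weierstrass division. It is followed by two order-reduction algorithms, one for each kind of variable, and by an induction which carries cells through a tree of transformations. The other known route is the quantifier elimination theorem of Rolin and Servi \cite{RS15} (see also \cite{Gue25}), which relies on o-minimality and on the preparation theorem of \cite{DS02}. For related results on smooth classes, see \cite{Mil06,Now09,Now14}.

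Our observation is that no finiteness theorem is needed if one proves monomialisation \emph{with parameters}: after a change of the variables $x$ alone, a germ $f(x,w)$ is either zero or of the form $x^\alpha u(x,w)$ with $u(0,w)\not\equiv0$. To pass from $x$ to $(x,z)$, we first count $z$ among the parameters. The inductive hypothesis itself then provides the common factor. A single Newton step, the same for both kinds of variable, completes the induction and also solves the equation. We work along one ultrafilter at a time, so no trees appear.

The remaining ingredients have earlier sources. Lowering the order after a Tschirnhausen translation is the method of \cite{BM88,RSW03}. Presentations, and their construction by repeated truncation, are adapted from \cite[Proposition 4.3]{Ser15}. Lemma \ref{lem:frac} is a form of the monomial algorithm of \cite{DS98}, with ramifications used as in \cite{Ser15}. The parameters $w$ encode an ideal of coefficients, and inducting on ideals is standard in resolution of singularities. Following one branch of a resolution goes back to Zariski \cite{Zar40} and Hironaka \cite{Hir73}. In quasianalytic geometry it appears, in the language of infinitesimals, in the work of Nowak \cite{Now09,Now14}, whose special modifications resemble our charts. No result of these papers is used below.

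\section{Generalised quasianalytic classes}

Each variable is declared to be either \emph{generalised}, and then ranges over intervals $[0,r)$, or \emph{standard}, and then ranges over intervals $(-r,r)$. A \emph{box} is a product of such intervals. Given a tuple of variables, $B_\delta$ denotes the \emph{interior} of the box with all radii equal to $\delta$. Thus generalised variables are positive on $B_\delta$.

A \emph{series} is a formal sum $\sum c_\alpha X^\alpha$ with real coefficients, in which the exponents of each generalised variable form a well-ordered subset of $[0,\infty)$ and those of each standard variable lie in $\N$.

\begin{defn}\label{def:class}
A \emph{generalised quasianalytic class} $\cC$ assigns to each box an $\R$-algebra of continuous functions containing the polynomials, and is stable under restriction to smaller boxes. The word \emph{germ} will always mean the germ at $0$ of a function of $\cC$. For each tuple of variables there is an injective $\R$-algebra morphism $\cT$ from germs to series, which sends each variable to the corresponding formal variable.

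Let $\F$ be the field generated by the exponents occurring in the series $\cT(f)$. Put $\K=\N$ if all these exponents are integers, and $\K=\F^{\geq0}$ otherwise. The following conditions are imposed, where $x,x'$ are single generalised variables and $y$ is a single standard variable.
\begin{enumerate}
\item For $\alpha\in\K$, the function $x^\alpha$ defines a germ, and $\cT(x^\alpha)=X^\alpha$.
\item Germs are stable under adding or renaming variables, under setting a variable equal to $0$, and under the substitutions
\[
x\mapsto x^\gamma,\qquad x\mapsto x'x,\qquad x\mapsto x'(\lambda+y),\qquad y\mapsto\pm x,\qquad y\mapsto y+h.
\]
Here $\gamma\in\K^{>0}$, $\lambda>0$, and $h$ is a germ not involving $y$ with $h(0)=0$. The variable $y$ in the third substitution and the variable $x$ in the fourth are new. All these operations commute with $\cT$.
\item If $\cT(f)$ is divisible by $X^\alpha$ with $\alpha\in\K$, or by $Y$, then $f$ is the product of a germ by $x^\alpha$, or by $y$, respectively.
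\item If $f(0)=0$ and $\frac{\partial f}{\partial y}(0)\neq0$, then $f=0$ has a solution $y=\theta$, where $\theta$ is a germ in the other variables and $\theta(0)=0$.
\item For every germ $f$ and every $d\geq0$, the part of $\cT(f)$ in which $X$ has exponent less than $d$ is the series of a germ.
\end{enumerate}
\end{defn}

We have kept only those axioms of \cite[Definition 2.6]{Ser15} that we use, so every class considered there is covered. From now on $\cC$ is fixed, and letters such as $x,s,w$ may denote tuples containing variables of both kinds.

A \emph{unit} is a germ $u$ with $u(0)\neq0$. A germ is \emph{normal} if it equals $x^\alpha u$, where $u$ is a unit and the monomial $x^\alpha$ has exponents in $\K$ and \emph{involves only generalised variables}. A normal germ has a constant nonzero sign on $B_\delta$ for small $\delta$. It is \emph{positive} if $u(0)>0$.

\begin{lem}\label{lem:basic}
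Let $f(x,w)$ be a germ.
\begin{enumerate}
\item[a)] The coefficient of $W^\beta$ in $\cT(f)$ is the series of a germ in $x$, denoted by $[w^\beta]f$. Moreover, let $z$ be one of the variables and let $d\in\K$, with $d\in\N$ if $z$ is standard. Then $f=f_{<d}+z^du$ for germs $f_{<d}$ and $u$, where $\cT(f_{<d})$ is the part of $\cT(f)$ in which $Z$ has exponent less than $d$, and $u|_{z=0}=[z^d]f$.
\item[b)] Substitute for the variables $x$ germs vanishing at $0$, using positive normal germs for the generalised variables. The result is a germ. If the substituted germs do not involve $w$, then the substitution commutes with every $[w^\beta]$.
\item[c)] If $u$ is a positive unit and $\gamma\in\F$, then $u^\gamma$ is a germ.
\end{enumerate}
\end{lem}

\begin{proof}
a) For generalised $z$, the decomposition comes from Conditions 5 and 3. For standard $z$, subtract the restriction to $z=0$ and divide by $z$, and do this $d$ times. The germs $[w^\beta]f$ are then obtained one variable at a time.

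b) After renaming, it suffices to replace a single variable $t$ by a germ $h(s)$ not involving $t$. If $t$ is standard, apply $t\mapsto t+h$ and set $t=0$. Otherwise write $h=s_1^{\alpha_1}\cdots s_k^{\alpha_k}(\lambda+v(s))$, with $k\geq1$, $\alpha_i>0$, $\lambda>0$ and $v(0)=0$. Using new variables, apply in turn
\[
t\mapsto t_1(\lambda+y),\qquad y\mapsto v(s),\qquad t_1\mapsto t_1\cdots t_k,\qquad t_i\mapsto t_i^{\alpha_i},\qquad t_i\mapsto s_i(1+y_i),
\]
and set every $y_i$ equal to $0$. These steps are composed of operations from Condition 2. If they do not involve $w$, they act on the coefficient of each $W^\beta$ separately.

c) For $\gamma\in\K$, we obtain the germ $(1+y)^\gamma$ from $x^\gamma$ by substituting $x\mapsto x'(1+y)$ and dividing by $(x')^\gamma$. For $\gamma=-1$ and $\gamma=1/n$ we obtain it from Condition 4. Substituting $u/u(0)-1$ for $y$ proves the assertion for these exponents, and every element of $\F$ is a product of such exponents.
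\end{proof}

\begin{rem}\label{rem:terms}
We write \emph{term} for $\cA$-term, with $\cA$ as in the Main Theorem. Terms are closed under composition. Call a set \emph{describable} if its characteristic function is a term. Describable sets form a Boolean algebra. For every term $t$ this algebra contains $\{t>0\}$, whose characteristic function is $\sqrt t\cdot(\sqrt t)^{-1}$. A connected describable subset $C$ of a quadrant is an $\cA$-base, being defined by $1-\mathbf{1}_C=0$. Finally, a function of $\cC$ on a box $J_1\times\cdots\times J_m$ extends to a term: replace each argument $x_i$ by $x_i\mathbf{1}_{J_i}(x_i)$. Hence every germ is represented by a term.
\end{rem}

\section{Strategy of proof of the Main Theorem}

In this section we state the theorem with parameters and derive the Main Theorem from it.

\begin{defn}
A \emph{direction} for a tuple $x$ of $m$ variables is an ultrafilter on $\R^m$ containing every $B_\delta$.
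\end{defn}

Along a direction, every real function has a limit in $[-\infty,\infty]$. It also has a constant sign \emph{almost everywhere} (a.e.), that is, on some set of the ultrafilter.

\begin{lem}\label{lem:compact}
Let $S\subseteq\R^m$ and let $\mathcal D$ be a family of sets. If every direction containing $S$ contains a member of $\mathcal D$, then finitely many members of $\mathcal D$ cover $S\cap B_\delta$, for some $\delta>0$.
\end{lem}

\begin{proof}
Otherwise the sets $(S\cap B_\delta)\setminus(D_1\cup\ldots\cup D_k)$, with $D_i\in\mathcal D$, form a filter base. An ultrafilter containing them contradicts the hypothesis.
\end{proof}

\begin{defn}
A \emph{chart} is a map $x=\rho(s)$, where the tuple $s$ is no longer than $x$, such that:
\begin{itemize}
\item the components of $\rho$ are germs vanishing at $0$, and those corresponding to generalised variables of $x$ are positive normal;
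\item there is a tuple of terms $\tau$ such that $\tau\circ\rho$ is the identity on some $B_\delta$.
\end{itemize}
It is a chart \emph{at} the direction $p$ if $\rho(B_\delta)\in p$ for all small $\delta$.
\end{defn}

By Lemma \ref{lem:basic}, composition with a chart preserves germs and positive normal germs, so charts can be composed. If $\rho$ is a chart at $p$, then by injectivity $p$ is the image of a unique direction $p'$ for $s$. If moreover $\rho'$ is a chart at $p'$, then $\rho\circ\rho'$ is a chart at $p$. The phrase \emph{after a chart} means that we choose a chart $\rho$ at $p$, substitute it for $x$ in all the functions at hand, replace $p$ by $p'$ and keep the old names. The other variables are left untouched.

\begin{defn}\label{def:prepared}
Let $x,w$ be tuples of variables and let $z$ be a single variable.

A germ $f(x,w)$ is \emph{normal in} $x$ if $f=h(x)u(x,w)$, where $h$ is positive normal and $u$ is a germ with $u(0,w)\not\equiv0$. For empty $w$, this says that $f$ is normal.

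A \emph{presentation} of a germ $f(x,z,w)$ is an expression
\begin{equation}\label{eq:pres}
f=\sum_{i=1}^k h_i(x)\,z^{d_i}\,u_i(x,z,w),\qquad k\geq1,\quad d_1>\ldots>d_k,
\end{equation}
where the $h_i$ are positive normal, the $u_i$ are germs with $u_i(0,0,w)\not\equiv0$, and the $d_i$ lie in $\K$ (in $\N$ if $z$ is standard). Let $q$ be a direction for $(x,z)$. The presentation is \emph{dominated} along $q$ if $z\neq0$ a.e.\ and there is an index $l$ such that $h_iz^{d_i}/(h_lz^{d_l})\to0$ for all $i\neq l$.

A \emph{vertical chart} is a chart of the form $(x,z')\mapsto(x,\theta(x)+\mu(x)z')$, where $\theta$ is a germ and $\mu$ is positive normal. The germ $f(x,z,w)$ is \emph{prepared} if, for every direction $q$ for $(x,z)$, after a vertical chart at $q$, either $z=0$ a.e.\ or $f$ has a dominated presentation.
\end{defn}

\begin{rem}\label{rem:stable}
Vertical charts are closed under composition. A chart $\rho$ in the variables $x$ preserves normality in $x$ and presentations, since $\rho(0)=0$. It also preserves preparedness. Indeed, given a direction for $(s,z)$, take the germs $\theta,\mu$ which work for its image under $\rho\times\mathrm{id}$, and use $\theta\circ\rho$ and $\mu\circ\rho$. Thus the next theorem, applied repeatedly, handles any finite number of germs at once.
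\end{rem}

\begin{thm}\label{thm:key}
Fix a direction for $x$.
\begin{enumerate}
\item[(A)] After a chart, a given germ $f(x,w)$ is zero or normal in $x$.
\item[(B)] After a chart, a given germ $f(x,z,w)$ is zero or prepared.
\end{enumerate}
\end{thm}

Only the case of empty $w$ is needed for the Main Theorem. Step 1 below solves the equation, and the other two steps produce a partition with connected bases.

\begin{proof}[Proof of the Main Theorem]
Suppose first that all the variables of $f$ are generalised, and put
\[
Z(x,\eps)=\{y\in(0,\eps):\ f(x,y)=0\}.
\]
Say that $Z$ is \emph{explicit} on a set if either $Z=(0,\eps)$ throughout that set, or there are $k\geq0$ terms such that $Z=\{t_1<\ldots<t_k\}$ throughout that set. We prove the following.
\begin{quote}
$(*)$ For each small $\eps>0$, the cube $(0,\eps)^m$ has a finite partition into $\cA$-bases on which $Z(\cdot,\eps)$ is explicit.
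\end{quote}
This suffices. The graphs of the $t_j$, and the bands between consecutive members of the list $0,t_1,\ldots,t_k,\eps$, decompose $(0,\eps)^{m+1}$ as required; where $Z=(0,\eps)$ we take a single band. Applying $(*)$ to $(x,y)\mapsto f(x,0)$ decomposes $(0,\eps)^m\times\{0\}$. For arbitrary $f$, split $W\cap\operatorname{dom}(f)$ according to the signs of the coordinates. By Condition 2, each part reduces to one of these two cases.

To prove $(*)$, regard $\eps$ as a new generalised variable. Let $p$ be a direction for $(x,\eps)$ containing $S=\{(x,\eps):\ 0<x_i<\eps\text{ for all }i\}$.

\smallskip
\emph{Step 1: the roots.} By (B), there is a chart $(x,\eps)=\rho(s)$ at $p$ such that $F(s,y)=f(x(s),y)$ is zero or prepared. Suppose that it is prepared, and let $q$ be a direction for $(s,y)$ along which $F=0$ a.e. No vertical chart at $q$ can yield a dominated presentation, for then $F/(h_lz^{d_l})$ would tend to $u_l(0)\neq0$. Hence $q$ contains the graph $y=\theta(s)$ of a germ vanishing at $0$. This germ is positive normal, by the definition of a chart, because $y$ is generalised. By Lemma \ref{lem:compact}, the zeros of $F$ in some $B_\delta$ lie on the graphs of finitely many such germs $\theta_j$. This remains true after further charts in $s$. If $F$ is zero, we take no $\theta_j$.

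By (A), we may assume that each of the germs
\[
\eps(s)-x_i(s),\qquad\eps(s)-\theta_j(s),\qquad\theta_i(s)-\theta_j(s),\qquad F(s,\theta_j(s))
\]
is zero or normal, and so has constant sign on $B_\delta$ for small $\delta$. For such $\delta$, let
\[
D=\rho(B_\delta)=\{a\in\R^{m+1}:\ \tau(a)\in B_\delta,\ \rho(\tau(a))=a\},
\]
where $\tau$ is a left inverse of $\rho$ given by terms. The set $D$ is describable and belongs to $p$. It meets $S$, so it is contained in $S$. Moreover $Z$ is explicit on $D$: either $F$ is zero, or $Z$ is listed by a fixed selection of the terms $\theta_j\circ\tau$ in a fixed order.

\smallskip
\emph{Step 2: connected slices.} We show that, after one more chart, every slice $\{x:(x,\eps)\in D\}$ is connected or empty. We have $\eps(s)=s^\alpha u(s)$, where $u$ is a positive unit and, say, $\alpha_1>0$. Condition 4 gives a germ $v(s)$ with $v(0)=0$ and
\[
(1+v)^{\alpha_1}\,u\bigl(s_1(1+v),s_2,\ldots\bigr)=u(0).
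\]
The map $s\mapsto(s_1(1+v(s)),s_2,\ldots)$ is a chart, with left inverse $s\mapsto(s_1(u(s)/u(0))^{1/\alpha_1},s_2,\ldots)$. By the intermediate value theorem, the image of $B_\delta$ contains $B_{\delta/2}$ for small $\delta$, so this is a chart at every direction. We apply it before defining $D$, and obtain $\eps(s)=u(0)s^\alpha$. The level sets of this function in $B_\delta$ become convex when each generalised variable is replaced by its logarithm. The slices of $D$ are their continuous images.

\smallskip
\emph{Step 3: the partition.} By Lemma \ref{lem:compact}, finitely many such sets $D$ cover $S$ near the origin. For a fixed small $\eps$, their nonempty slices are connected describable sets whose union is $(0,\eps)^m$ and on which $Z$ is explicit. Suppose that two of them, $C$ and $C'$, meet. Then $C\cup C'$ is connected and describable. Either $Z=(0,\eps)$ on both, or $Z$ is listed on them by terms $t_j$ and $t_j'$, equal in number. In the second case the terms $\mathbf{1}_Ct_j+(1-\mathbf{1}_C)t_j'$ list $Z$ on $C\cup C'$. So we may replace $C$ and $C'$ by their union. After finitely many replacements the sets are disjoint, which proves $(*)$.
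\end{proof}

\section{Proof of Theorem \ref{thm:key}}

Statement (A) is trivial when $x$ is empty. We fix $m$ and make the following assumption.

\begin{void}\label{ih}
\emph{(Inductive Hypothesis)} Statement (A) holds whenever $x$ has length at most $m$, for every tuple of parameters $w$.
\end{void}

We shall deduce (B) for $x$ of length at most $m$, and then (A) for length $m+1$. A direction for $x$ is understood throughout.

The first lemma does not use \ref{ih} and holds in any number of variables. Call a function \emph{fractional} if it equals $x^\gamma u$ on some $B_\delta$, where $u$ is a positive unit and $x^\gamma$ is a monomial in the generalised variables with exponents in $\F$. By Lemma \ref{lem:basic}, fractional functions are stable under products, powers with exponent in $\F$, and charts.

\begin{lem}\label{lem:frac}
Given finitely many fractional functions, after a chart each of them is normal or the reciprocal of a normal germ.
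\end{lem}

\begin{proof}
Charts preserve the conclusion, so it is enough to treat one function $x^\gamma u$. A ramification $x_i\mapsto x_i^c$, with $c\in\K^{>0}$, is a chart at every direction, since its inverse is a root or a germ. If $\K=\N$, we ramify to clear denominators. So we may assume that all the $|\gamma_i|$ lie in $\K$, and we argue by induction on the number of nonzero $\gamma_i$.

If no two exponents have opposite signs, we are done. If $\gamma_i\gamma_j<0$, the ramifications $x_i\mapsto x_i^{|\gamma_j|}$ and $x_j\mapsto x_j^{|\gamma_i|}$ reduce us to the case $\gamma_i=-\gamma_j$. Exchanging $i$ and $j$ if necessary, we may assume that $x_i/x_j$ has a finite limit $\lambda$. Put $x_i=x_j(\lambda+t)$, where $t$ is generalised if $\lambda=0$ and standard otherwise. This is a chart at the given direction, with inverse $t=x_i/x_j-\lambda$. It turns $x_i^{\gamma_i}x_j^{\gamma_j}$ into $(\lambda+t)^{\gamma_i}$, which is a unit or a power of $t$. The number of nonzero exponents has dropped.
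\end{proof}

If $z$ is standard and $f(0,z,w)\not\equiv0$, the \emph{order} $\ord f$ of a germ $f(x,z,w)$ is the least exponent of $Z$ in $\cT(f)(0,Z,W)$. By Condition 3, it is the least order of vanishing at $z=0$ of the functions $([w^\beta]f)(0,z)$. In all other cases, in particular whenever $z$ is generalised, we put $\ord f=\infty$. Charts in $x$ do not change the order. Nor do they change the real numbers
\[
b_{i,\beta}=([w^\beta]u_i)(0,0)
\]
attached to a presentation \eqref{eq:pres}. Since $\cT$ is injective, for each $i$ some $b_{i,\beta}$ is nonzero.

\begin{lem}\label{lem:pres}
Let $f(x,z,w)$ be a germ, where $x$ has length at most $m$.
\begin{enumerate}
\item[a)] After a chart, $f$ is zero or has a presentation.
\item[b)] Suppose that $0<d=\ord f<\infty$. After a translation $z\mapsto\theta(x)+z$ with $\theta(0)=0$, and a chart, $f$ has a presentation with $d_1=d$ and the following property: for some $\beta$ we have $b_{1,\beta}\neq0$, and $b_{i,\beta}=0$ if $d_i=d-1$.
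\end{enumerate}
\end{lem}

\begin{proof}
a) The set $E=\{r:\ [z^r]f\neq0\}$ is well ordered, and charts in $x$ do not enlarge it, by Lemma \ref{lem:basic}\,b). Apply \ref{ih} \emph{with parameters} $(z,w)$. After a chart, either $f$ is zero, or $f=h_1(x)g$ with $h_1$ positive normal and $g(0,z,w)\not\equiv0$. In the second case choose $d_1\in E$ with $([z^{d_1}]g)(0,w)\not\equiv0$. Lemma \ref{lem:basic}\,a), applied to $g$, gives
\[
f=h_1z^{d_1}u_1+f_{<d_1},\qquad u_1(0,0,w)\not\equiv0.
\]
Repeat the argument with $f_{<d_1}$, and so on. The summands already found keep their form under the later charts. The exponents $d_1>d_2>\ldots$ lie in $E$, so the remainder is zero after finitely many steps.

b) Choose $\beta$ such that the coefficient $b$ of $Z^dW^\beta$ in $\cT(f)(0,Z,W)$ is nonzero. With a new standard variable $y$, put $G(x,y)=[z^{d-1}w^\beta]f(x,y+z,w)$. The series $\cT(G)(0,Y)$ begins with $dbY$, so Conditions 3 and 4 give a germ $\theta$ with $\theta(0)=0$ and $G(x,\theta(x))=0$. Translation by $\theta$ leaves $f(0,z,w)$ unchanged, and afterwards $[z^{d-1}w^\beta]f=0$. Now write
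\[
f=z^du_1(x,z,w)+\sum_{j<d}f_j(x,w)z^j.
\]
Here $b_{1,\beta}=b$ and $[w^\beta]f_{d-1}=0$. By \ref{ih}, after a chart each $f_j$ is zero or normal in $x$. This gives the required presentation, since the identity $[w^\beta]f_{d-1}=0$ persists.
\end{proof}

\begin{proof}[Proof of (B) for $x$ of length at most $m$]
We use induction on $d=\ord f\in\N\cup\{\infty\}$. If $d=0$, then $f=1\cdot z^0\cdot f$ is a presentation with one summand, so $f$ is already prepared. Let $d>0$. A translation is a vertical chart at every direction. Hence we may assume that $f$ has a presentation \eqref{eq:pres}, given by Lemma \ref{lem:pres}\,a) if $d=\infty$ and by Lemma \ref{lem:pres}\,b) if $d<\infty$.

For $i<j$, we have $|h_iz^{d_i}/(h_jz^{d_j})|=(|z|/\mu_{ij})^{d_i-d_j}$, where
\[
\mu_{ij}=(h_j/h_i)^{1/(d_i-d_j)}.
\]
By Lemma \ref{lem:frac}, we may assume that each $\mu_{ij}$ is either a positive normal germ vanishing at $0$, or bounded away from zero on some $B_\delta$. Let $M$ be the set of those of the first kind. By the same lemma, applied to quotients, we may assume that for each $\mu\in M$ the germs $h_i\mu^{d_i}$ are linearly ordered by divisibility.

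Fix $\mu\in M$ and write $h_i\mu^{d_i}=hc_i$, where $h(x)$ is positive normal and the $c_i(x)$ are germs, one of which is $1$. Let $\Lambda$ be $(0,\infty)$ if $z$ is generalised and $\R\setminus\{0\}$ otherwise. For $\lambda\in\Lambda$, the substitution $z=\mu(x)(\lambda+z')$, with $z'$ standard, is a vertical chart. It turns $f$ into $hf_{\mu,\lambda}$, where
\[
f_{\mu,\lambda}(x,z',w)=\sum_i c_i(x)\,(\lambda+z')^{d_i}\,u_i\bigl(x,\mu(x)(\lambda+z'),w\bigr).
\]

We claim that \emph{$\ord f_{\mu,\lambda}<d$ for all $\lambda\in\Lambda$, and $\ord f_{\mu,\lambda}=0$ for all but finitely many $\lambda$.} Let $l$ be the least index with $c_l(0)\neq0$, and choose $\beta$ with $b_{l,\beta}\neq0$. If $d<\infty$ and $l=1$, take the $\beta$ of Lemma \ref{lem:pres}\,b). Since $\mu(0)=0$,
\[
([w^\beta]f_{\mu,\lambda})(0,z')=P(\lambda+z'),\qquad\text{where}\quad P(\zeta)=\sum_i c_i(0)\,b_{i,\beta}\,\zeta^{d_i}.
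\]
So $\ord f_{\mu,\lambda}$ is at most the order of vanishing of $P$ at $\lambda$. The function $P$ is analytic on $\Lambda$, and is nonzero when $|\zeta|$ is small or large. It therefore has finitely many zeros in $\Lambda$, each of finite multiplicity. This proves the claim if $d=\infty$. If $d<\infty$, then $P$ is a nonzero polynomial which either has degree less than $d$, or has degree $d$ and no term in $\zeta^{d-1}$. In neither case is it divisible by $(\zeta-\lambda)^d$ with $\lambda\neq0$. The claim follows.

Only finitely many of the germs $f_{\mu,\lambda}$ have positive order, and we apply the induction on $d$ to these in turn. Having finite order, they cannot become zero. Thus, after a chart, \emph{all} the $f_{\mu,\lambda}$ are prepared. The identities and bounds above still hold.

Finally, let $q$ be a direction for $(x,z)$. If $z=0$ a.e., or if \eqref{eq:pres} is dominated along $q$, the identity serves as the vertical chart. Otherwise some quotient $h_iz^{d_i}/(h_jz^{d_j})$ with $i<j$ has a finite nonzero limit, so $z/\mu_{ij}$ tends to some $\lambda\in\Lambda$. As $z\to0$, the function $\mu=\mu_{ij}$ belongs to $M$. Hence $z=\mu(x)(\lambda+z')$ is a vertical chart at $q$. It turns $f$ into the prepared germ $hf_{\mu,\lambda}$, and a second vertical chart then gives one of the two alternatives of Definition \ref{def:prepared}. So $f$ is prepared.
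\end{proof}

\begin{proof}[Proof of (A) for length $m+1$]
Write the $m+1$ variables as $(x,z)$. Let $q$ be a direction for them and let $f(x,z,w)$ be a germ. The projection $p$ of $q$ is a direction for $x$, and if $\rho$ is a chart at $p$, then $\rho\times\mathrm{id}$ is a chart at $q$. By (B), we may therefore assume that $f$ is prepared. After a vertical chart at $q$ there are two cases.

If $z=0$ a.e., then $x\mapsto(x,0)$ is a chart at $q$, and \ref{ih} applies.

Otherwise $f$ has a presentation in which $r_i=h_iz^{d_i}/(h_lz^{d_l})\to0$ for all $i\neq l$. If $z$ is standard, we make it generalised by the chart $z\mapsto\pm z$, according to its sign a.e., and absorb the signs in the $u_i$. Now $h_lz^{d_l}$ is positive normal and the $r_i$ are fractional. By Lemma \ref{lem:frac}, after a chart in $(x,z)$ the $r_i$ are germs vanishing at $0$, since their reciprocals are unbounded. Then
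\[
f=h_lz^{d_l}\Bigl(u_l+\sum_{i\neq l}r_iu_i\Bigr).
\]
The first factor is positive normal in the new variables. When these are set equal to $0$, the second factor becomes $u_l(0,0,w)\not\equiv0$. This proves (A), and completes the proof of Theorem \ref{thm:key}.
\end{proof}

\begin{rem}
The parameters do their work in Lemma \ref{lem:pres}\,a), where the inductive hypothesis is applied with $(z,w)$ in place of $w$. If $f(x,w)$ is normal in $x$, then one of the coefficients $[w^\beta]f$ is normal and divides all the others. Hence (A) makes the ideal of coefficients principal, without our having to show first that it is finitely generated. This is the conclusion for which \cite[Lemma 4.4]{Ser15} was needed.
\end{rem}

\begin{thebibliography}{RSW03}

\bibitem[BM88]{BM88} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{67} (1988), 5--42.

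\bibitem[DD88]{DD88} J. Denef and L. van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. (2) \textbf{128} (1988), 79--138.

\bibitem[DS98]{DS98} L. van den Dries and P. Speissegger, \emph{The real field with convergent generalized power series}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4377--4421.

\bibitem[DS00]{DS00} L. van den Dries and P. Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. (3) \textbf{81} (2000), 513--565.

\bibitem[DS02]{DS02} L. van den Dries and P. Speissegger, \emph{O-minimal preparation theorems}, Model theory and applications, Quad. Mat. \textbf{11} (2002), 87--116.

\bibitem[Gu\'e25]{Gue25} R. Gu\'enet, \emph{Generalized quasianalytic algebras with weakly smooth germs generate o-minimal structures}, arXiv:2503.09425.

\bibitem[Hir73]{Hir73} H. Hironaka, \emph{La vo\^ute \'etoil\'ee}, Ast\'erisque \textbf{7--8} (1973), 415--440.

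\bibitem[KRS09]{KRS09} T. Kaiser, J.-P. Rolin and P. Speissegger, \emph{Transition maps at non-resonant hyperbolic singularities are o-minimal}, J. Reine Angew. Math. \textbf{636} (2009), 1--45.

\bibitem[LR97]{LR97} J.-M. Lion and J.-P. Rolin, \emph{Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}, Ann. Inst. Fourier \textbf{47} (1997), 859--884.

\bibitem[Mil06]{Mil06} D. J. Miller, \emph{A preparation theorem for Weierstrass systems}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4395--4439.

\bibitem[Now09]{Now09} K. J. Nowak, \emph{Quantifier elimination, valuation property and preparation theorem in quasianalytic geometry via transformation to normal crossings}, Ann. Polon. Math. \textbf{96} (2009), 247--282.

\bibitem[Now14]{Now14} K. J. Nowak, \emph{Quantifier elimination in quasianalytic structures via non-standard analysis}, arXiv:1405.2840.

\bibitem[Par01]{Par01} A. Parusi\'nski, \emph{On the preparation theorem for subanalytic functions}, New developments in singularity theory (Cambridge, 2000), Kluwer, 2001, 193--215.

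\bibitem[RS15]{RS15} J.-P. Rolin and T. Servi, \emph{Quantifier elimination and rectilinearization theorem for generalized quasianalytic algebras}, Proc. London Math. Soc. (3) \textbf{110} (2015), 1207--1247.

\bibitem[RSS07]{RSS07} J.-P. Rolin, F. Sanz and R. Sch\"afke, \emph{Quasi-analytic solutions of analytic ordinary differential equations and o-minimal structures}, Proc. London Math. Soc. (3) \textbf{95} (2007), 413--442.

\bibitem[RSW03]{RSW03} J.-P. Rolin, P. Speissegger and A. J. Wilkie, \emph{Quasianalytic Denjoy-Carleman classes and o-minimality}, J. Amer. Math. Soc. \textbf{16} (2003), 751--777.

\bibitem[Ser15]{Ser15} T. Servi, \emph{Multivariable Newton-Puiseux theorem for generalised quasianalytic classes}, Ann. Inst. Fourier \textbf{65} (2015), 349--368. Statement numbers refer to arXiv:1304.0108.

\bibitem[Zar40]{Zar40} O. Zariski, \emph{Local uniformization on algebraic varieties}, Ann. of Math. (2) \textbf{41} (1940), 852--896.

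\end{thebibliography}

\end{document}
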